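\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\I{\mathcal{I}}
\def\G{\mathcal{G}}
\def\Res{\mathcal{R}}
\def\HH{\mathcal{H}}
\def\ep{\varepsilon}
\def\ex{\mathsf{e}}
\DeclareMathOperator{\diam}{diam}

\title{Sharp isoperimetric residues outside unbounded convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isoperimetric problem outside an unbounded convex body of $\R^N$ whose macroscopic dimension is $d\le N-2$. For large volume $v$, the profile falls below the Euclidean one by a residue, which Fusco, Maggi, Morini and Novack placed between $v^{d/2N}$ and $v^{d/N}$. We first determine its order for every $N$ and $d$: the upper bound is never sharp, and the lower one is sharp exactly when $d\le2$ and $N\ge d+4$. We then consider $\R^3$, where the order is $v^{2/9}$, and compute the leading constant. Finally, we show that outside slowly widening bodies there are no isoperimetric sets of large volume. The proofs separate a thin channel from the surrounding bulk and compare the power laws of the two parts.
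\end{abstract}

\maketitle

\section{Introduction and main results}

A drop in contact with a solid that neither attracts nor repels it minimizes the area of its free surface. If the solid is a convex body $\C\subsetneq\R^N$, i.e. a closed convex set with nonempty interior, this leads to the exterior isoperimetric profile
\[
I_\C(v):=\inf\left\{P(E;\R^N\setminus\C)\,:\,E\subset\R^N\setminus\C,\ |E|=v\right\},
\]
where $P$ is the perimeter. Minimizers are called isoperimetric sets. Throughout the paper $\I_N(v):=N\omega_N^{1/N}v^{(N-1)/N}$ is the profile of $\R^N$, and $R$ is the radius defined by
\[
v=\omega_NR^N.
\]

Choe, Ghomi and Ritor\'e \cite{CGR} proved that $I_\C$ is never below the profile of a half-space, while clearly $I_\C\le\I_N$. The area saved thanks to the obstacle,
\[
\Res_\C(v):=\I_N(v)-I_\C(v),
\]
is the \emph{isoperimetric residue}. For compact obstacles it has a finite limit as $v\to+\infty$, characterized by Maggi and Novack \cite{MN}.

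Unbounded bodies were investigated by Fusco, Maggi, Morini and Novack \cite{FMMN} through the \emph{asymptotic dimension} $d=d^*(\C)$. This is the largest dimension of a limit of sets $\lambda_n(\C-z_n)$ with $z_n\in\C$ and $\lambda_n\to0$. Equivalently, it is the largest $d$ such that $\C$ contains $d$-dimensional balls of arbitrarily large radius. They showed that:
\begin{itemize}
\item[(i)] $I_\C$ is the profile of a half-space if and only if $d\ge N-1$;
\item[(ii)] if $1\le d\le N-2$, then for large volumes
\begin{equation}\label{eq:FMMN}
R^{d/2}\lesssim\Res_\C(v)\lesssim R^{d}.
\end{equation}
\end{itemize}
The true order in \eqref{eq:FMMN} was left open. To our knowledge it has remained unknown even for a circular cylinder in $\R^3$, that is, for a large drop on a fibre. The natural candidate is the lower bound, which is what a round ball gains by resting on $\C$.

The aim of this paper is to settle the question. The answer depends on both $d$ and the codimension $N-d$.

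\begin{theorem}[Order of the residue]\label{thm:order}
Let $\C\subset\R^N$ be a convex body with asymptotic dimension $d\in\{1,\dots,N-2\}$, and set
\[
L:=\begin{cases}
R^{2/3} & \text{if }N-d=2,\\
R^{1/2}(\log R)^{1/4} & \text{if }N-d=3,\\
R^{1/2} & \text{if }N-d\ge4.
\end{cases}
\]
Then, for every $v$ large enough and up to positive constants depending only on $\C$,
\[
\Res_\C(v)\simeq\begin{cases}
L^d & \text{if }d=1,2,\\
R^{d-1} & \text{if }d\ge3.
\end{cases}
\]
\end{theorem}

Any such body lies, up to a rigid motion, in a smallest cylinder $\R^d\times D$ with $D$ compact (Lemma \ref{lem:structure}). We call $D$ the \emph{cross-section} of $\C$. In the physical dimension, the leading term depends only on its diameter.

\begin{theorem}[Exact asymptotics in $\R^3$]\label{thm:3d}
Let $\C\subset\R^3$ be a convex body with asymptotic dimension $1$ and cross-section $D$. Then
\[
I_\C(v)=4\pi R^2-\frac{3}{\pi^{1/3}}(\diam D)^{4/3}R^{2/3}+o(R^{2/3})\qquad\text{as }v\to+\infty.
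\]
\end{theorem}

The size of the residue also affects compactness. If the body keeps widening, a large drop can always improve by moving further along it.

\begin{theorem}[Nonexistence for large volume]\label{thm:noex}
Let $\gamma\in(0,2/3)$ and
\[
\C=\left\{(x,y)\in\R\times\R^2\,:\,x\ge1,\ |y|\le1-x^{-\gamma}\right\}.
\]
Then there exists $v_0>0$ such that $I_\C(v)$ is not attained for any $v>v_0$.
\end{theorem}

Theorem \ref{thm:noex} is motivated by the work of Borrelli, Cangiotti, Dovetta and Tentarelli \cite{BCDT} on nonlinear Schr\"odinger ground states on a two-dimensional grid joined to an unbounded one-dimensional channel. For small masses, they slide competitors to infinity along the channel, and they cut an arbitrary state into bulk and channel parts that obey different power laws. Shrinking the channel to a line gives the leading constant, and comparing exponents gives nonexistence. Our proofs resemble this scheme, with large volume in place of small mass and $\R^d\times D$ as the channel.

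The main difference is that here the two parts cannot be estimated independently, since this gives only the upper bound in \eqref{eq:FMMN}. We need to know what the bulk pays to stay in contact with the channel. Heuristically, contact along a $d$-dimensional ball of radius $\ell$ saves an area $\ell^d$, but it forces the sphere to move by $\ell^2/R$ on a set of capacity $\ell^d/\kappa(\ell)$, where
\[
\kappa(\ell):=\ell,\quad\log\ell,\quad1\qquad\text{for}\quad N-d=2,\quad N-d=3,\quad N-d\ge4,
\]
respectively. Gain and cost balance when $\ell^2\simeq R\sqrt{\kappa(\ell)}$, that is, when $\ell\simeq L$. Alternatively, the channel can pierce the drop at a fixed angle, which for $d\ge3$ saves $R^{d-1}$. We prove that no set does better in order of magnitude. The main external tool is the strong quantitative isoperimetric inequality of Fusco and Julin \cite{FJ}; neither existence nor regularity of minimizers is needed. We do not compute the leading constant when $N\ge4$.

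\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prel} collects some facts on convex channels and on almost spherical sets;
\item Section \ref{sec:order} determines the order of the residue, proving Theorem \ref{thm:order};
\item Section \ref{sec:3d} derives and solves the limit problem in $\R^3$, proving Theorem \ref{thm:3d};
\item Section \ref{sec:noex} contains the proof of Theorem \ref{thm:noex}.
\end{itemize}

\section{Preliminary results on channels and almost spherical sets}\label{sec:prel}

We set $k:=N-d\ge2$ and write $z=(x,y)\in\R^d\times\R^k$. The constants $c,C$ and those implicit in $\lesssim,\simeq$ depend only on $\C$ unless otherwise stated, and $R$ is always large. We refer to \cite{AFP,Maggi} for $BV$ functions and sets of finite perimeter, and we denote by $\nu$ the outer normal on the reduced boundary. The \emph{gain} of $E\subset\R^N\setminus\C$ and the \emph{deficit} of $F\subset\R^N$ are
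\[
\G(E):=\I_N(|E|)-P(E;\R^N\setminus\C),\qquad\delta(F):=P(F)-\I_N(|F|)\ge0.
\]
Thus $\Res_\C(v)=\sup_{|E|=v}\G(E)$. By concavity,
\begin{equation}\label{eq:conc}
\I_N(v)\le\I_N(v')+\frac NR(v-v')_+\qquad\forall v'\ge0.
\end{equation}
If $K\subset\R^n$ is a convex body and $U\subset\R^n\setminus K$ has finite measure, the divergence theorem applied to $\nabla\operatorname{dist}(\cdot,K)$, whose divergence is nonnegative, gives
\begin{equation}\label{eq:wet}
P(U;\partial K)\le P(U;\R^n\setminus K),\qquad\text{whence}\qquad\I_n(|U|)\le P(U)\le2P(U;\R^n\setminus K).
\end{equation}

The following description of $\C$ is essentially contained in \cite{FMMN}. We include a proof of the form we need.

\begin{lemma}\label{lem:structure}
Up to a rigid motion, the closure $D$ of the projection $\Pi(\C)$ of $\C$ on $\R^k$ is compact. Moreover, for every compact $D'\subset\operatorname{int}D$ and every $r>0$ there is $x_r\in\R^d$ such that $B_r(x_r)\times D'\subset\C$.
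\end{lemma}

\begin{proof}
Take $d$-dimensional balls $\Delta_n\subset\C$ with radius $n$ and centre $(x_n,y_n)$. We may assume that their directions converge to $\R^d\times\{0\}$. If $z,\bar z\in\C$, then for large $n$ the set $\frac12[z,\bar z]+\frac12\Delta_n\subset\C$ contains a $(d+1)$-dimensional ball of radius $|\Pi(z-\bar z)|/5$. Hence $D$ is bounded, and we may assume $y_n\to\bar y\in D$.

Choose a compact convex $K\subset\C$ and $\ep>0$ so that $D'$ lies in the interior of $D'':=(1-\ep)\Pi(K)+\ep\bar y$. Every point of $\R^d\times D''$ is a limit of points of the convex sets $(1-\ep)K+\ep\Delta_n-(\ep x_n,0)$. Therefore these sets eventually contain $B_r\times D'$, and we can take $x_r=\ep x_n$.
\end{proof}

We set $Z:=\R^d\times D$ and $\Omega:=\R^k\setminus D$. Theorems \ref{thm:order} and \ref{thm:3d} are invariant under similarities, so until Section \ref{sec:noex} we assume $0\in\operatorname{int}D$ and $\diam D\le1$.

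For a nonnegative function $a$ on $\R^k$ and a Borel set $A\subset\R^k$, let
\[
E_a:=\{(x,y):\omega_d|x|^d<a(y)\},\qquad J(a;A):=P(E_a;\R^d\times A).
\]
Considering separately the derivatives of $\chi_{E_a}$ in $y$ and in $x$, we have
\begin{equation}\label{eq:J}
|Da|(A)\le J(a;A)\le|Da|(A)+\int_{A\cap\{a>0\}}\I_d(a)\,dy.
\end{equation}
If $a(y)$ is the measure of $\{x:(x,y)\in E\}$, then $E_a$ is the Steiner symmetral of $E$ in the variable $x$, and (see \cite{BCF})
\begin{equation}\label{eq:steiner}
J(a;A)\le P(E;\R^d\times A).
\end{equation}

We now turn to almost spherical sets. Given $F$ and a point $z_0$, define
\[
\varrho(z):=|z-z_0|,\qquad n:=\nabla\varrho,\qquad\ex(A):=\int_{A\cap\partial^*F}|\nu-n|^2\,d\HH^{N-1}.
\]
By \cite[Theorem 1.1]{FJ}, every set $F$ of finite measure and perimeter has a centre $z_0$ such that
\begin{equation}\label{eq:FJ}
\ex(\R^N)\le C_N\,\delta(F).
\end{equation}
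If $F$ is symmetric under $x\mapsto-x$, we can take $z_0=(0,y_0)$. Indeed, \eqref{eq:FJ} then holds for two centres $(\pm x_0,y_0)$, with radial fields $n_\pm$. The field $n$ of their midpoint lies on a shortest arc from $n_+$ to $n_-$, so that $|\nu-n|\le2|\nu-n_+|+|\nu-n_-|$.

\begin{lemma}\label{lem:flat}
If $0<s\le\varrho(q)/4$, there exists $t>0$ such that
\[
\big|B_s(q)\cap(F\triangle\{\varrho<t\})\big|\lesssim s^N\left(s^{1-N}\ex(B_{3s}(q))\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $z_0=0$, $s=1$ and $e:=\ex(B_3(q))\le1$. Let $\Gamma\subset\mathbb S^{N-1}$ be the cap with centre $q/|q|$ and radius $2/|q|$, and let $Q:=\{t\omega:|t-|q||<1,\ \omega\in\Gamma\}$. Then $B_1(q)\subset Q\subset B_3(q)$.

Let $m(t)\in[0,1]$ be the mean of $\chi_F$ on $t\Gamma$. Since $\varrho^{1-N}n$ is divergence free, $-Dm$ is the image under $\varrho$ of the measure $|\Gamma|^{-1}\varrho^{1-N}(\nu\cdot n)\HH^{N-1}$ on $Q\cap\partial^*F$. Here $|\Gamma|^{-1}\varrho^{1-N}\simeq1$. The total mass of $-Dm$ is at most $1$, and $1=\nu\cdot n+\frac12|\nu-n|^2$, so $P(F;Q)\lesssim1$. Moreover $(\nu\cdot n)_-\le|\nu-n|^2$, so the positive variation of $m$ is $O(e)$. Thus $|m-\widetilde m|\lesssim e$ for a nonincreasing function $\widetilde m$.

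The Poincar\'e inequality on the caps $t\Gamma$ and the Cauchy--Schwarz inequality now give
\[
\int_Q|\chi_F-\widetilde m(\varrho)|\lesssim e+\int_{Q\cap\partial^*F}|\nu-(\nu\cdot n)n|\,d\HH^{N-1}\lesssim\sqrt e.
\]
Choose $t$ so that $\{\widetilde m(\varrho)>1/2\}=\{\varrho<t\}$ a.e. in $Q$. The integrand on the left is at least $1/2$ on $Q\cap(F\triangle\{\varrho<t\})$, and we conclude.
\end{proof}

To compare the radii given by Lemma \ref{lem:flat} on overlapping balls, we use the following consequence of the coarea formula: if $s\le\varrho(q)/4$ and $|t-\varrho(q)|\le s/2$, then
\begin{equation}\label{eq:compare}
\big|B_s(q)\cap(\{\varrho<t\}\triangle\{\varrho<t'\})\big|\gtrsim s^{N-1}\min\{|t-t'|,s\}\qquad\forall t'.
\end{equation}

\section{The order of the residue: proof of Theorem \ref{thm:order}}\label{sec:order}

We first construct competitors far along the channel. We then bound the gain of an arbitrary set by a channel term minus a bulk term, and finally we compare the two.

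\subsection{Lower bounds}\label{sec:lower}

If $F$ is a Lipschitz set with $|F|=(1+o(1))v$, then \eqref{eq:conc} gives
\begin{equation}\label{eq:competitor}
\G(F\setminus\C)\ge\HH^{N-1}(\partial F\cap\C)-\delta(F)-\frac CR|F\cap Z|.
\end{equation}
Our sets $F$ will be centred, in the variable $x$, at a point $x_r$ given by Lemma \ref{lem:structure} with $r\ge R$. They depend continuously on $R$, and the same $x_r$ can be used for all $R\in[R_1/2,2R_1]$. Hence $|F\setminus\C|=\omega_NR_1^N$ for some $R=(1+o(1))R_1$, and it is enough to estimate the right-hand side of \eqref{eq:competitor}.

\smallskip
\emph{Case (i): $d\ge3$.} Fix a closed ball $D'\subset\operatorname{int}D$ centred at $0$, and $\theta\in(0,1)$. Let $F$ be a ball of radius $R$ whose centre has distance $R\sqrt{1-\theta^2}$ from $\R^d\times\{0\}$. Its section over $y\in D$ has radius $f(y)=(1+o(1))\theta R$. Therefore
\[
\HH^{N-1}(\partial F\cap\C)\ge\int_{D'}d\omega_dRf^{d-2}\,dy\gtrsim\theta^{d-2}R^{d-1},\qquad\frac{|F\cap Z|}R\lesssim\theta^dR^{d-1}.
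\]
A small $\theta$ gives $\Res_\C(v)\gtrsim R^{d-1}$.

\smallskip
\emph{Case (ii): $d\le2$.} Write $z=(z',z_N)$ with $z'=(x,y')$, and let $U(z'):=\sqrt{R^2-|z'|^2}$. For a Lipschitz function $\varphi=o(R)$ supported in a centred ball of radius $o(R)$, set
\[
F^\varphi:=\{|z'|<R,\ -U<z_N<U+\varphi\}.
\]
The Hessian of $\xi\mapsto\sqrt{1+|\xi|^2}$ is at most the identity, so
\[
P(F^\varphi)\le\I_N(v)+\frac{N-1}R\int\varphi+\frac12\int|\nabla\varphi|^2.
\]
Furthermore $|F^\varphi|=v+\int\varphi$, and $(\int\varphi)^2=o(R^{N+1})\int|\nabla\varphi|^2$ by the Poincar\'e inequality. Expanding $\I_N$ to second order, we find
\begin{equation}\label{eq:defphi}
\delta(F^\varphi)\le\left(\frac12+o(1)\right)\int|\nabla\varphi|^2.
\end{equation}

Let $\ell:=\theta L$ with $\theta\in(0,1)$, and let $\psi$ be the capacitary potential of $B_1$ in $B_\ell\subset\R^{k-1}$, so that $\int|\nabla\psi|^2+\ell^{-2}\int\psi^2\lesssim1/\kappa(\ell)$. With a cutoff $\zeta$ equal to $1$ on $B_1\subset\R^d$ and supported in $B_2$, take
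\[
\varphi(x,y'):=\zeta(x/\ell)\,\psi(y')\,\big(R-U(x,0)\big).
\]
Then $\delta(F^\varphi)\lesssim\ell^{d+4}/(R^2\kappa(\ell))\lesssim\theta^3\ell^d$. Over $\{|x|\le\ell,\ |y'|\le1\}$ the upper boundary of $F^\varphi$ has height $R+o(1)$. Let $F$ be the translate of $F^\varphi$ that takes $Re_N$ to $(x_r,0)$, with $D'$ as in Case (i). We obtain
\[
\HH^{N-1}(\partial F\cap\C)\gtrsim\ell^d,\qquad|F\cap Z|\lesssim(\ell+\sqrt R)^d.
\]
A small $\theta$ gives $\Res_\C(v)\gtrsim L^d$.

\subsection{Separating the channel from the bulk}

We begin by removing the obstacle from a single section. The price is at most
\[
w:=\diam D\quad\text{if }k=2,\qquad w:=P(D)\quad\text{if }k\ge3,
\]
and it is zero if the section is almost empty or almost full near $D$. The latter fact is a version of Almgren's truncation argument (see \cite{Maggi}).

\begin{lemma}\label{lem:fill}
There is $\eta\in(0,\omega_k/2)$, depending only on $k$, such that the following holds for every $M\ge5$ and every $U\subset\Omega$ of finite measure and perimeter:
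\begin{itemize}
\item[(i)] if $|U\cap B_M|\le\eta M^k$, then $P(U\setminus B_s)\le P(U;\Omega)$ for some $s\in(1,M)$;
\item[(ii)] if $|B_M\setminus U|\le\eta M^k$, then $P(U\cup B_s)\le P(U;\Omega)$ for some $s\in(1,M)$;
\item[(iii)] in any case, there is a set $V$, equal to $U$ outside $B_5$, with $P(V)\le P(U;\Omega)+w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m(s):=|U\cap B_s|$. If the conclusion of (i) fails, then $m'(s)>P(U;B_s\cap\Omega)$ for a.e. $s\in(1,M)$. Thus $m>0$ there, and \eqref{eq:wet} applied to $U\cap B_s$ gives $\I_k(m)\le4m'$. Integrating, $m(M)\ge c_k(M-1)^k$, which is impossible for small $\eta$. The same argument with $\Omega\setminus U$ in place of $U$ proves (ii).

If $k\ge3$, (iii) holds with $V=U$. Let $k=2$. By approximation and compactness, we may assume that $U=\widetilde U\cap\Omega$, with $\widetilde U\subset\R^2$ smooth, bounded and transversal to $\partial B_5$. Inside $B_5$, the boundary of $\widetilde U$ consists of closed curves, which we erase, and of arcs with endpoints on $\partial B_5$. We keep the arcs that avoid $D$.

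If exactly one arc meets $D$, we replace it by its chord. The length of the chord is at most $\diam D$ plus the length of the part of the arc lying in $\Omega$. If two or more arcs meet $D$, their total length in $\Omega$ is at least $16$. We replace them by chords joining their endpoints in consecutive pairs; one of the two such pairings has length at most $5\pi<16$. In all cases the new curves have the same endpoints as the old ones, so they bound, modulo $2$, a set $V$ as required.
\end{proof}

Below, $M_0$ is a large constant depending only on $\C$, and no other constant depends on $M$.

\begin{proposition}\label{prop:split}
Let $M_0\le M\le R^{1/k}$, and let $E\subset\R^N\setminus\C$ satisfy $|E|=v$ and $\G(E)\ge0$. Then there exist a set $F$, symmetric under $x\mapsto-x$, with $|F|=v+O(R^{N-1})$, and an annulus
\[
S=\{x\in\R^d:\rho-\ell<|x|<\rho\},\qquad0\le\ell\le\rho\lesssim R,
\]
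such that
\begin{equation}\label{eq:split}
\G(E)\le w|S|-\delta(F)+C_0M^kR^{d-1},
\end{equation}
and the sections $F_x:=\{y:(x,y)\in F\}$ satisfy
\begin{equation}\label{eq:contact}
\min\big\{|B_M\cap F_x|,|B_M\setminus F_x|\big\}\ge\frac\eta2M^k\qquad\forall x\in S.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: symmetrization and truncation.} For $y\in\Omega$, let $a_0(y)$ be the measure of $\{x:(x,y)\in E\}$. By convexity, a line parallel to $e_N$ meets $Z\setminus\C$ in at most two intervals, each of length at most $1$ and with an endpoint on $\partial Z$. For a.e. line, if $E$ meets such an interval in positive length, then either $\partial^*E$ meets it too, or the outer trace of $\chi_E$ at that endpoint is $1$. Hence
\begin{equation}\label{eq:EZ}
|E\cap Z|\le P(E;Z\setminus\C)+\int_{\partial D}a_0\,d\HH^{k-1}.
\end{equation}

Set $\mu(t):=|\{a_0>t\}|\le v/t$ and $\psi(t):=\int_t^\infty P(\{a_0>\tau\};\Omega)\,d\tau$. By \eqref{eq:wet}, $-\psi'\gtrsim\mu^{1-1/k}$. Let $T_0:=\Lambda R^d$, with $\Lambda$ a large constant. We claim that
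\begin{equation}\label{eq:T}
\I_d(T)\mu(T)\le\tfrac12\psi(T)
\end{equation}
for a set of $T\in(T_0,2T_0)$ of positive measure. Otherwise $0<\psi<A\mu$ a.e. on this interval, where $A:=2\I_d(2T_0)$. Then $-((\psi/A)^{1/k})'\gtrsim1/A$, and so
\[
\Lambda^{1/d}R\simeq T_0/A\lesssim(\psi(T_0)/A)^{1/k}\le(v/T_0)^{1/k}\simeq\Lambda^{-1/k}R,
\]
which is false for large $\Lambda$.

Take a generic $T$ satisfying \eqref{eq:T} and put $a:=\min\{a_0,T\}$. Cutting $E_{a_0}$ along $\{\omega_d|x|^d=T\}$ removes a perimeter of at least $\psi(T)$ and adds $\I_d(T)\mu(T)$. By \eqref{eq:steiner},
\[
J(a;\Omega)\le P(E;\R^N\setminus Z)-\tfrac12\psi(T).
\]
Also, \eqref{eq:wet} gives
\[
\int_\Omega(a_0-a)=\int_T^\infty\mu\lesssim\Lambda^{-1/k}R\,\psi(T),\qquad\int_{\partial D}a_0\le TP(D)+\psi(T).
\]
We fix $\Lambda$ large and combine these estimates with \eqref{eq:EZ}, obtaining
\begin{equation}\label{eq:step1}
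J(a;\Omega)+\frac{2N}R\Big|v-\int_\Omega a\Big|\le P(E;\R^N\setminus\C)+CR^{d-1}.
\end{equation}

\emph{Step 2: filling the channel.} Let $U_t:=\{y\in\Omega:a(y)>t\}$. These sets decrease with $t$. Hence there are $0\le t_1\le t_2\le T$ such that the assumption of Lemma \ref{lem:fill}(ii) holds for $t\in(0,t_1)$, that of (i) holds for $t\in(t_2,T)$, and neither holds for $t\in(t_1,t_2)$. Let $V_t$ be the set provided by (ii), (i) and (iii), respectively.

Divide each of the three intervals into $n$ equal parts. In each part $I$ choose a level $t_I$ at which $P(U_t;\Omega)$ does not exceed its mean over $I$. By $BV$ compactness, a subsequence of $\sum_I|I|\chi_{V_{t_I}}$ converges locally, as $n\to+\infty$, to a function $b:\R^k\to[0,T]$ with
\[
b=a\ \text{ outside }B_M,\qquad|Db|(\R^k)\le|Da|(\Omega)+w(t_2-t_1).
\]
Outside $B_5$, the levels below $t_1$ have only been enlarged, those above $t_2$ have only been reduced, and the others are unchanged. Therefore $\{b>t\}=U_t$ outside $B_5$ for every $t\in(t_1,t_2)$.

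Set $F:=E_b$ and $S:=\{t_1<\omega_d|x|^d<t_2\}$. Then $|S|=t_2-t_1$, and \eqref{eq:contact} holds if $M_0$ is large. By \eqref{eq:J} on $\overline B_M$,
\[
P(F)\le J(a;\Omega)+w|S|+CM^kR^{d-1},\qquad\Big||F|-\int_\Omega a\Big|\lesssim M^kR^d.
\]
Together with \eqref{eq:step1} and \eqref{eq:conc}, this yields
\[
\G(E)+\delta(F)+\frac NR\big|v-|F|\big|\le w|S|+C_0M^kR^{d-1}.
\]
This proves \eqref{eq:split}. The right-hand side is $O(R^d)$ and $d\le N-2$, so the estimate on $|F|$ follows as well.
\end{proof}

\subsection{The cost of contact}

Condition \eqref{eq:contact} says that $\partial F$ follows the flat set $S\times\{0\}$. We now show that a set with small deficit cannot do so for long. The argument is a Campanato-type iteration along chains of balls leaving the channel.

\begin{proposition}\label{prop:cost}
Let $F$ and $S$ be as in Proposition \ref{prop:split}, and let $z_0=(0,y_0)$ satisfy \eqref{eq:FJ}. If $\delta(F)\le w|S|$ and $\ell\ge10^5M$, then
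\[
|y_0|+\rho\lesssim R\qquad\text{and}\qquad\ell\rho\lesssim\big(M+\sqrt{\kappa(\ell)}\big)(|y_0|+\rho).
\]
\end{proposition}

\begin{proof}
Fix a unit vector $\xi\in\R^k$ orthogonal to $y_0$. Let $s_j:=200M(13/12)^j$ for $j\ge0$, and $s_{-1}:=s_0$. For $x\in\R^d$ set $p:=(x,0)$, $q_j:=(x,s_j\xi)$ and
\[
B^{-1}:=B_{2s_0}(p),\qquad B^j:=B_{s_j/6}(q_j)\quad(j\ge0).
\]
Denoting by $3B^j$ the concentric ball with triple radius, define
\[
e_j(x):=s_j^{1-N}\ex(3B^j),\qquad H_j(x):=\sum_{i=-1}^js_i\sqrt{e_i(x)}.
\]
For $j\ge0$, $3B^j$ lies in the shell $\{s_j/2\le|y|\le3s_j/2\}$, and these shells have bounded overlap. By Fubini's theorem and \eqref{eq:FJ},
\begin{equation}\label{eq:fubini}
\sum_{j\ge-1}s_j^{k-1}\int_{\R^d}e_j\,dx\lesssim\ex(\R^N)\lesssim|S|.
\end{equation}
We say that $x$ is \emph{good} if $e_j(x)\le\ep_0$ for all $j$, where $\ep_0$ is a small constant independent of $M$. By \eqref{eq:fubini}, the other points form a set of measure at most $C\ep_0^{-1}M^{1-k}|S|$.

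\smallskip
\emph{Step 1: one chain.} Let $x$ be good, with $B_M(x)\subset S$ and $|x|\ge\ell/2$. For every $j$ such that $s_j\le\varrho(p)/40$, Lemma \ref{lem:flat} provides $t_j$ with
\begin{equation}\label{eq:tj}
\big|B^j\cap(F\triangle\{\varrho<t_j\})\big|\lesssim s_j^N\sqrt{e_j(x)}.
\end{equation}
We claim that, for these $j$,
\begin{equation}\label{eq:chain}
|t_j-\varrho(p)|\le2M+CH_j(x)\le s_j/50.
\end{equation}
The second inequality holds because $2M\le s_j/100$ and $H_j\lesssim\sqrt{\ep_0}\,s_j$. By \eqref{eq:contact}, both $F$ and its complement fill a volume at least $cM^N$ of $B_{2M}(p)$. For small $\ep_0$, \eqref{eq:tj} then forces $|t_{-1}-\varrho(p)|\le2M$.

Assume \eqref{eq:chain} up to the index $j-1$. By the choice of $\xi$,
\[
0\le\varrho(q_j)-\varrho(p)\le\frac{s_j^2}{2\varrho(p)}\le\frac{s_j}{80},
\]
so $|t_{j-1}-\varrho(q_j)|\le s_j/30$. The ball $B_{s_j/15}(q_j)$ lies in $B^{j-1}\cap B^j$. Using \eqref{eq:compare} and \eqref{eq:tj} on it, we get
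\[
|t_j-t_{j-1}|\lesssim s_j\big(\sqrt{e_{j-1}}+\sqrt{e_j}\big),
\]
with a constant independent of the one in \eqref{eq:chain}. Summing these increments proves the claim.

In particular $|t_j-\varrho(q_j)|\le s_j/30$ for $j\ge0$, so $|F\cap B^j|\gtrsim s_j^N$. The largest admissible $j$ gives $\varrho(p)\lesssim|F|^{1/N}\lesssim R$.

\smallskip
\emph{Step 2: two chains.} Let $m$ be the largest index with $s_m\le\ell/80$. By \eqref{eq:fubini} and the Cauchy--Schwarz inequality,
\[
\int_{\R^d}H_m^2\,dx\lesssim|S|\sum_{j\le m}s_j^{3-k}\lesssim\kappa(\ell)|S|.
\]
The annulus $S':=\{\rho-\ell/2<|x|<\rho-\ell/4\}$ has measure comparable to $|S|$. On it, the map $x\mapsto\bar x:=x+\frac{s_m}{12}\frac x{|x|}$ is injective and does not decrease measure. If $M_0$ is large, Chebyshev's inequality thus gives $x\in S'$ such that $x$ and $\bar x$ are good and
\[
H_m(x)+H_m(\bar x)\lesssim\sqrt{\kappa(\ell)}.
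\]

Step 1 applies to both points; we mark with a bar the objects associated with $\bar x$. Since $\varrho(p)\simeq\varrho(\bar p)\simeq|y_0|+\rho$, the first assertion follows. Moreover $B_{s_m/15}(q_m)\subset B^m\cap\bar B^m$, so \eqref{eq:compare} and \eqref{eq:tj} give $|t_m-\bar t_m|\lesssim H_m(x)+H_m(\bar x)$. By \eqref{eq:chain},
\[
\frac{\ell\rho}{|y_0|+\rho}\simeq\frac{|\bar x|^2-|x|^2}{\varrho(\bar p)+\varrho(p)}=\varrho(\bar p)-\varrho(p)\lesssim M+\sqrt{\kappa(\ell)}.\qedhere
\]
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:order}]
Only the upper bounds remain. Let $|E|=v$ and $\G(E)\ge0$, and apply Proposition \ref{prop:split} with $M=M_0$. Then
\[
\G(E)\lesssim\rho^{d-1}\ell+R^{d-1}.
\]
Note that $R^{d-1}\le L^d$ when $d\le2$. Hence there is nothing to prove if $\G(E)\le C_0M^kR^{d-1}$ or if $\ell<10^5M$. In the remaining case \eqref{eq:split} gives $\delta(F)\le w|S|$, and Proposition \ref{prop:cost} yields
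\[
\ell^2\le\ell\rho\lesssim R\sqrt{\kappa(\ell)}.
\]
This implies $\ell\lesssim L$, which is the claim for $d=1$. For $d=2$ we deduce $\rho\ell\lesssim R\sqrt{\kappa(L)}\simeq L^2$. For $d\ge3$ we use $\kappa(\ell)\le\ell$ to get $\ell\rho^2\lesssim R^2$, and so $\rho^{d-1}\ell\lesssim R^2\rho^{d-3}\lesssim R^{d-1}$.
\end{proof}

\section{The three-dimensional case: proof of Theorem \ref{thm:3d}}\label{sec:3d}

Here $N=3$, $d=1$, $w=\diam D$ and $L=R^{2/3}$. At scale $L$ the channel becomes a line, and the deficit becomes the Dirichlet energy of a function prescribed on part of that line. Energies of this kind are familiar from the theory of pinned contact lines \cite{JdG}. We first solve the limit problem and then justify the passage to the limit.

\subsection{The limit problem and the lower bound}

\begin{lemma}\label{lem:slit}
Let $\sigma\ge0$ and $\lambda>0$. If $h\in H^1_{\rm loc}(\R^2)$ satisfies $h(x,0)=x^2/2$ for $\sigma<|x|<\sigma+\lambda$, then
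\[
\int_{\R^2}|\nabla h|^2\ge\frac{\pi\lambda^4}8.
\]
Moreover, this value is approached by the Dirichlet integrals of functions $\varphi_0\in C_c^\infty(\R^2)$ with $\varphi_0(x,0)=x^2/2-\lambda^2/4$ for $|x|\le\lambda$.
\end{lemma}

\begin{proof}
Parametrize the complement of the slit $[-\lambda,\lambda]\times\{0\}$ conformally by $\frac\lambda2(re^{i\theta}+r^{-1}e^{-i\theta})$, $r>1$. The function $\frac{\lambda^2}4r^{-2}\cos2\theta$ is continuous and belongs to $H^1(\R^2)$. It equals $x^2/2-\lambda^2/4$ on the slit, and its Dirichlet integral is $\pi\lambda^4/8$. It differs from a test function with the same values on the slit by an element of $H_0^1$ of the slit plane, so the second assertion follows by density.

On the upper half-plane, the function $\Theta_0:=\frac{\lambda^2}2r^{-2}\sin2\theta$ is odd in $x$, has Dirichlet integral $\pi\lambda^4/4$, and has trace $x\sqrt{(\lambda^2-x^2)_+}$. Translate its two halves horizontally by $\pm\sigma$, away from each other, and extend by zero in between. The resulting function $\Theta$ has the same Dirichlet integral, and its trace vanishes unless $\sigma<|x|<\sigma+\lambda$. Assuming $\nabla h\in L^2$, we have
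\[
\int_{\R^2_+}(\partial_1\Theta\,\partial_2h-\partial_2\Theta\,\partial_1h)=\int_\R x\,\Theta(x,0)\,dx=2\int_0^\lambda(x+\sigma)x\sqrt{\lambda^2-x^2}\,dx\ge\frac{\pi\lambda^4}8.
\]
To justify the integration by parts, compose $\Theta$ with smooth $1$-Lipschitz functions that vanish near $0$ and tend to the identity; the compositions are smooth and have bounded support. The Cauchy--Schwarz inequality gives $\int_{\R^2_+}|\nabla h|^2\ge\pi\lambda^4/16$, and the same holds on the lower half-plane.
\end{proof}

Fix $\tau>0$ and a segment of length $w-\tau$ in $\operatorname{int}D$, with a compact neighbourhood $D'\subset\operatorname{int}D$. Take $\varphi(z'):=L^2R^{-1}\varphi_0(z'/L)$, with $\varphi_0$ as in Lemma \ref{lem:slit}. Since $L^4/R^3\to0$ and $L/R\to0$, the function $U+\varphi$ of Section \ref{sec:lower} is constant up to $o(1)$ on $\{|x|\le\lambda L,\ |y'|\le1\}$. After a rotation of the $y$-plane and a translation, the boundary of $F^\varphi$ therefore has area at least $2\lambda L(w-\tau)$ inside $\C$. Moreover $|F^\varphi\cap Z|\lesssim R$ and $L^4/R^2=L$. By \eqref{eq:competitor} and \eqref{eq:defphi}, letting $\tau\to0$ and optimizing in $\varphi_0$ and $\lambda$,
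\begin{equation}\label{eq:max}
\liminf_{v\to+\infty}\frac{\Res_\C(v)}L\ge\max_{\lambda>0}\left(2w\lambda-\frac{\pi\lambda^4}{16}\right)=\frac{3w^{4/3}}{\pi^{1/3}}.
\end{equation}

\subsection{The upper bound}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:3d}]
Let $v\to+\infty$ along a sequence realizing the upper limit of $\Res_\C(v)/L$; we pass to subsequences without mention. Take $E$ with $|E|=v$ and $\G(E)\ge\Res_\C(v)-1\gtrsim L$, and apply Proposition \ref{prop:split} with $M=\log R$. Then
\begin{equation}\label{eq:split3}
\Res_\C(v)\le2w\ell-\delta(F)+o(L),
\end{equation}
$\ell\gtrsim L$ and $\delta(F)\le w|S|$. Proposition \ref{prop:cost} gives $\rho\sqrt\ell\lesssim|y_0|+\rho\lesssim R$, whence $\ell\simeq\rho\simeq L$ and $|y_0|\simeq R$. We may thus assume
\[
\frac\ell L\to\lambda>0,\qquad\frac{\rho-\ell}L\to\sigma,\qquad\frac R{|y_0|}\to\alpha>0,\qquad\frac{\delta(F)}L\to\delta_0.
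\]
In view of \eqref{eq:max} and \eqref{eq:split3}, it suffices to prove that $\delta_0\ge\pi\lambda^4/16$.

\smallskip
\emph{Step 1: rescaling.} Rotate the $y$-plane so that $z_0=-|y_0|e_3$, and dilate by $1/L$, keeping the names $F$, $S$, $n$. Put $\ep:=L/R=L^{-1/2}$, and let $\mu$ be the perimeter measure of $F$ restricted to $\{|z_3|<1\}$. Then
\begin{equation}\label{eq:resc}
\delta(F)=(\delta_0+o(1))\ep^2,\qquad\int|\nu-n|^2d\mu\lesssim\ep^2,\qquad n=e_3+\alpha\ep(z',0)+o(\ep),
\end{equation}
the last relation being locally uniform.

For an open set $A\subset\R^2$ let $\widehat A:=A\times(-1,1)$ and $e(A):=\int_{\widehat A}|\nu-e_3|^2d\mu$. Slicing by vertical lines gives $\int_{\widehat A}\nu_3\,d\mu\le|A|$, so $\mu(\widehat A)\le|A|+e(A)/2$. With \eqref{eq:resc}, this implies $e(A)=O(\ep^2)$ for bounded $A$. Define
\[
u(z'):=\frac1\ep\left(\int_{-1}^1\chi_F(z',t)\,dt-1\right).
\]
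Writing $\nu=(\nu',\nu_3)$, the measure $Du$ is the projection on $\R^2$ of $-\ep^{-1}\nu'\mu$. Thus, uniformly for $A$ inside a fixed bounded set,
\begin{equation}\label{eq:Du}
|Du|(A)=O\big((|A|+\ep^2)^{1/2}\big).
\end{equation}
Furthermore, outside a subset of $A$ of measure at most $e(A)$, the vertical line contains no point of $\partial^*F\cap\widehat A$ with $\nu_3<0$. On such \emph{regular} lines, the section of $F$ in $(-1,1)$ is the interval $(-1,\ep u(z'))$.

\smallskip
\emph{Step 2: the contact condition.} Let $r:=M/L$, so that $r/\ep\to0$ and $\ep^2/r\to0$. Cover $S$, up to a length $O(r)$, by disjoint intervals $I\subset S$ of length $2r$, and set $Q_I:=I\times(-r,r)$. Discard the intervals with $e(Q_I)>\ep_1r^2$, where $\ep_1$ is a small constant. Their total length is $O(\ep^2/r)=o(1)$. Let $\widetilde S$ be the union of the others.

Fix $I\subset\widetilde S$. By \eqref{eq:contact}, both $F$ and its complement fill a fixed fraction of the cube $Q_I\times(-r,r)$. We claim that a fixed fraction of the vertical segments of this cube meet both sets in positive length. If not, a fixed fraction of them would lie in $F$, and a fixed fraction in its complement. Every horizontal section would then have relative perimeter at least $cr$, giving
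\[
r^2\lesssim\int_{\widehat{Q_I}}|\nu'|\,d\mu\lesssim\sqrt{\ep_1}\,r^2,
\]
which is false for small $\ep_1$. Keeping only the regular lines, we find that $|u|\le r/\ep$ on a fixed fraction of $Q_I$. The Poincar\'e inequality gives $r^{-1}\int_{Q_I}|u|\lesssim r^2/\ep+|Du|(Q_I)$.

We sum over $I$ and integrate $Du$ in the direction orthogonal to the $x$-axis. By \eqref{eq:Du}, for every fixed $\tau\in(0,1]$,
\begin{equation}\label{eq:trace}
\frac1\tau\int_{\widetilde S\times(-\tau,\tau)}|u|\lesssim\frac r\ep+|Du|\big(S\times(-\tau,\tau)\big)\lesssim\sqrt\tau+o(1).
\end{equation}
By \eqref{eq:Du} and \eqref{eq:trace}, $u$ is bounded in $BV_{\rm loc}(\R^2)$. It converges in $L^1_{\rm loc}$ to a function $u_\infty$, whose trace vanishes on $\{\sigma<|x|<\sigma+\lambda\}\times\{0\}$.

In particular $F\to\{z_3<0\}$ locally in the slab $\{|z_3|<1\}$. By lower semicontinuity and the bound $\mu(\widehat A)\le|A|+o(1)$, the projection of $\mu$ converges weakly to the Lebesgue measure, and $\mu(A\times\{|z_3|\ge1/2\})\to0$ for bounded $A$. Hence \eqref{eq:resc} gives
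\[
\left|\int X\cdot Du_\infty+\alpha\int X\cdot z'\,dz'\right|\lesssim\|X\|_{L^2}\qquad\forall X\in C_c(\R^2;\R^2).
\]
Thus $h:=u_\infty+\alpha|z'|^2/2$ satisfies $\nabla h\in L^2(\R^2)$.

\smallskip
\emph{Step 3: the deficit.} Take $\varphi\in C_c^\infty(\R^2)$, and $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$. Set $\psi(z):=\varphi(z')\zeta(z_3)$ and $\Psi(z):=z-\ep\psi(z)e_3$. The tangential Jacobian of $\Psi$ on $\partial^*F$ is the length of
\[
\big((1-\ep\partial_3\psi)\nu'+\ep\nu_3\zeta\nabla\varphi,\ \nu_3\big).
\]
Using $t\le(1+t^2)/2$, this length is at most
\[
1+\ep\zeta\,\nu'\cdot\nabla\varphi+\frac{\ep^2}2\zeta^2|\nabla\varphi|^2+O\big(\ep|\nu-e_3|^2+\ep^2|\nu-e_3|\big),
\]
where the error is supported in $\operatorname{supp}\psi$. By Steps 1 and 2 and the Cauchy--Schwarz inequality, $\zeta$ can be replaced by $1$ after integration, with an error $o(\ep^2)$. Hence
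\[
P(\Psi(F))\le P(F)+\ep^2\left(-\int\nabla u_\infty\cdot\nabla\varphi+\frac12\int|\nabla\varphi|^2+o(1)\right).
\]
Also $|\Psi(F)|=|F|-\ep(\int\varphi+o(1))$, and $\I_3'=(2+o(1))\ep$ near $|F|$. The inequality $\delta(\Psi(F))\ge0$ therefore yields
\[
\delta_0\ge\int\nabla h\cdot\nabla\varphi-\frac12\int|\nabla\varphi|^2+2(\alpha-1)\int\varphi.
\]
Replacing $\varphi$ by $\pm\varphi(\cdot/t)$ preserves $\|\nabla\varphi\|_{L^2}$, so letting $t\to+\infty$ forces $\alpha=1$. Gradients of test functions are dense among $L^2$ gradients, and thus $\delta_0\ge\frac12\int|\nabla h|^2$. Lemma \ref{lem:slit} now gives $\delta_0\ge\pi\lambda^4/16$.
\end{proof}

\section{Proof of Theorem \ref{thm:noex}}\label{sec:noex}

Let $g(x):=1-x^{-\gamma}$. Now $D=\overline B_1$, the constants depend on $\gamma$, and Theorem \ref{thm:order} gives $\Res_\C(v)\simeq R^{2/3}$. Assume by contradiction that $E$ is an isoperimetric set with large volume $v$. We show that sliding $E$ along the channel saves more area than is needed to restore its volume.

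\smallskip
\emph{Step 1: the price of volume.} We claim that
\begin{equation}\label{eq:lip}
I_\C(v)\le I_\C(v')+\frac CR(v-v')\qquad\forall v'\in[0,v].
\end{equation}
For $v'\le v/2$ this follows from $I_\C\le\I_3$. Otherwise, let $E'$ be an almost optimal set with volume $v'$. Slicing and \eqref{eq:wet} give $|E'\cap Z|\le P(E')\lesssim R^2$, so $|E'\setminus Z|\ge v/4$. For $t\ge0$, consider the map that fixes $Z$ and stretches $y$ radially outside $Z$, sending $|y|$ to $1+(1+t)(|y|-1)$. It increases the volume of $E'$ by at least $tv/4$, and it multiplies the perimeter outside $\C$ by at most $(1+t)^2$. The volume $v$ is reached for some $t\le4(v-v')/v$, which proves \eqref{eq:lip}.

\smallskip
\emph{Step 2: localization.} Let $z$ be in the essential support of $\chi_E$, and set $m(s):=|E\cap B_s(z)|$. Comparing $E$ with $E\setminus B_s(z)$ through \eqref{eq:lip}, and using \eqref{eq:wet}, we get $m^{2/3}\lesssim m'+m/R$ for a.e. $s$. Hence $m(cR)\gtrsim R^3$ for a small $c\in(0,1)$, and the support is covered by a bounded number of balls of radius $R$.

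If its projection on the $x$-axis had a gap longer than $R$, then $E$ would split into two separated parts with volumes $v_1,v_2\gtrsim v$. This would give
\[
\I_3(v)\ge I_\C(v_1)+I_\C(v_2)\ge\I_3(v_1)+\I_3(v_2)-CR^{2/3},
\]
against the strict subadditivity of $\I_3$. So the support lies in $\{X_1\le x\le X_2\}$, with $X_2-X_1\le KR$ for a constant $K\ge1$. Since $\G(E)>0$, we have $X_2\ge1$.

Let $X:=\max\{|X_1|,X_2,R\}$. If $X\ge2KR$, then $X_1\ge X/2$, and $|E\cap Z|\lesssim RX^{-\gamma}$ because $E$ avoids $\C$. Otherwise $|E\cap Z|\lesssim R$ and $X\simeq R$. In both cases
\begin{equation}\label{eq:loss}
|E\cap Z|\lesssim R^{1+\gamma}X^{-\gamma}\le R.
\end{equation}

\smallskip
\emph{Step 3: sliding.} Let $\C':=\C-3Xe_1$, so that $\C\subset\C'\subset Z$, and let $A:=\{g(X)<|y|<g(2X)\}$. Then $[-X,X]\times A\subset\C'\setminus\C$. Denote by $a(y)$ the length of $\{x:(x,y)\in E\}$, and by $V(s)$ the total variation of $a$ along the circle $\partial B_s$.

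For a.e. $s\in(g(X),g(2X))$, let $b$ be obtained by replacing $a$ in $B_s$ with its mean over $\partial B_s$. By \eqref{eq:J}, \eqref{eq:steiner} and \eqref{eq:loss},
\[
P(E_b)\le I_\C(v)+2\pi V(s)+2\pi,\qquad|E_b|\ge v-CR.
\]
The isoperimetric inequality and \eqref{eq:conc} give $2\pi V(s)\ge\Res_\C(v)-C\gtrsim R^{2/3}$. Integrating in $s$,
\[
P(E;\C'\setminus\C)\ge|Da|(A)\gtrsim R^{2/3}X^{-\gamma}.
\]
The set $(E\setminus\C')+3Xe_1$ avoids $\C$ and has volume at least $v-|E\cap Z|$. Its perimeter outside $\C$ is $I_\C(v)-P(E;\C'\setminus\C)$. Therefore \eqref{eq:lip} and \eqref{eq:loss} imply
\[
R^{2/3}X^{-\gamma}\lesssim R^{\gamma}X^{-\gamma}.
\]
Since $\gamma<2/3$, this is impossible for large $R$. \qed

\end{document}
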